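\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asp}[thm]{Assumption}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\un{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[A short proof of the variance bound for Gaussian FPP]{A short proof of the variance bound for Gaussian first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

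\begin{abstract}
Dewan proved that in first passage percolation driven by a smooth Gaussian field, with a kernel decaying like $e^{-t^\alpha}$ for some $\alpha>1$, the variance of the passage time from $0$ to $x$ is at most $C_\varepsilon|x|(\log|x|)^{1/\alpha+\varepsilon}$, provided that large annuli are unlikely to be crossed quickly. We give a short and elementary proof, which also allows $\varepsilon=0$ and any $\alpha>0$. We bound the Efron--Stein sum directly in terms of the passage time, so that no estimate on the number of cubes visited by a geodesic is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The models}\mbox{}\medskip

\paragraph{\bf Classical FPP}
In first passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW}, the edges of $\ZZ^d$ carry independent, identically distributed non-negative weights, and $T(0,x)$ is the least total weight of a path from $0$ to $x$. Kesten \cite{K93} showed that $\Var T(0,x)\leq C|x|$ if the weights have a second moment and the edges of weight zero are subcritical. Benjamini, Kalai and Schramm \cite{BKS} gained a factor $\log|x|$ for two-valued weights. We refer to \cite{ADH} for a survey.
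\medskip

\paragraph{\bf Gaussian FPP}
Dewan and Gayet \cite{DG} studied a continuum model in which the cost of a path is the integral of a monotone function of a smooth Gaussian field. Kesten's argument does not carry over directly. The correlations have infinite range, and the cost may be a discontinuous function of the field. The cost also vanishes on open sets, so a cheap path need not be short. Dewan \cite{D} nevertheless obtained Kesten's bound up to a logarithmic factor. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Previous results}
We write $|\cdot|$ for the sup norm on $\RR^d$, and set $B_r=[-r,r]^d$ and $S_r=\partial B_r$. All paths are piecewise affine, and integrals along them are taken with respect to arc length.

\begin{defn}\label{d:T}
Fix a level $\ell\in\RR$ and a non-decreasing function $\psi:\RR\to[0,\infty)$ which is positive exactly on $(0,\infty)$ and satisfies $\psi(t)\leq C_\psi t$ for $t\geq1$. For a continuous function $h$ on $\RR^d$, a path $\gamma$ and non-empty compact sets $D,D'$, put
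\[
T_h(\gamma)=\int_\gamma\psi(h+\ell),\qquad
T_h(D,D')=\inf\{T_h(\gamma):\gamma\text{ joins $D$ to $D'$}\}.
\]
\end{defn}

Let $f=q\star W$ be the convolution of a kernel $q$ with the white noise $W$ on $\RR^d$. We measure the decay of $q$ by the non-increasing function
\[
F(t)=\max_{k\in\{q,\,\partial_1q,\dots,\,\partial_dq\}}\Big(\int_{|u|\geq t}k(u)^2\,du\Big)^{1/2}.
\]

\begin{thm}[{\cite[Theorem 2.11]{D}}]\label{t:dewan}
Suppose that $f$ is ergodic and satisfies Assumption \ref{a:basic} below, that $q$ is invariant under the symmetries of the cube, and that $F(t)=o(e^{-t^\alpha})$ for some $\alpha>1$. Suppose also that, for some $a>0$,
\[
\PP[T_f(S_1,S_n)\leq an]=o\big(n^{-\max(2d,4)}\big).
\]
Then for every $\varepsilon>0$ there is $C_\varepsilon$ such that
$\Var T_f(0,x)\leq C_\varepsilon|x|(\log|x|)^{1/\alpha+\varepsilon}$ whenever $|x|\geq2$.
\end{thm}

We know of no other proof in this generality. Bounds of the form $|x|^{1-c}$ have recently appeared in \cite{BSS} and \cite{AB}. They concern rotationally invariant costs with a finite range of dependence and with values between two positive constants, and so do not apply here.

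\section{Main results}

\subsection{Definitions and Assumptions}

\begin{asp}\label{a:basic}
The kernel $q$ is of class $\mathcal C^3$, and its derivatives of order $0$ to $3$ belong to $L^2(\RR^d)$. Moreover $q\in L^1(\RR^d)$ and $\int q>0$.
\end{asp}

The next condition is weaker than the one in Theorem \ref{t:dewan}.

\begin{cond}\label{c:ann}
For some $a>0$ we have $\PP[T_f(S_1,S_n)\leq an]=o(n^{-d})$ as the integer $n$ tends to infinity.
\end{cond}

\begin{defn}
Fix a smooth function $\chi:\RR^d\to[0,1]$ which equals $1$ on $B_{1/2}$ and vanishes outside $B_1$. For $r\geq1$, the \emph{truncated field} is $f_r=q_r\star W$, where $q_r=q\,\chi(\cdot/r)$.
\end{defn}

\paragraph{\bf Notations}
The letters $c,C$ denote positive constants which may change from line to line. They depend only on $d,q,\psi,\ell,a$ and $\chi$. For a cube $Q$ and a continuous function $w\geq0$ we write
\[
[w]_Q=\Big(\frac1{\Vol Q}\int_Qw^{2d}\Big)^{1/(2d)}.
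\]

\subsection{Statements}
For completeness we first record the lower bound of \cite[Theorem 2.10]{D}. It plays no part in the upper bound.

\begin{thm}\label{t:lower}
If Assumption \ref{a:basic} holds and $q\geq0$, then $\Var T_f(0,x)\geq c$ for all $|x|\geq2$.
\end{thm}

The main result is the following.

\begin{thm}\label{t:main}
Suppose that Assumption \ref{a:basic} and Condition \ref{c:ann} hold. Then, for all $|x|\geq2$ and all $\rho\geq1$ such that $F(\rho)\leq|x|^{-d-6}$,
\[
\Var T_f(0,x)\leq C\rho\,|x|.
\]
\end{thm}

Taking for $\rho$ a large constant multiple of $(\log|x|)^{1/\alpha}$ gives the next statement.

\begin{cor}\label{c:main}
Suppose in addition that $F(t)=O(e^{-\eta t^\alpha})$ for some $\alpha,\eta>0$. Then there is $C'$ such that, for all $|x|\geq2$,
\[
\Var T_f(0,x)\leq C'|x|(\log|x|)^{1/\alpha}.
\]
In particular, Theorem \ref{t:dewan} holds.
\end{cor}

\begin{rem}
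Under Condition \ref{c:ann}, we get the order $|x|\sqrt{\log|x|}$ for the Bargmann--Fock field, whose kernel is a Gaussian function. We get $|x|^{1+(d+6)/\beta}$ if $F(t)=O(t^{-\beta})$, and $|x|$ if $q$ has compact support. A criterion for the annulus condition is given in \cite[Proposition 3.23]{D}; it is neither used nor reproved here.
\end{rem}

\paragraph{\bf Comparison with the earlier proof}
From \cite{D} we keep the plan of truncating the kernel, as Muirhead and Vanneuville do in \cite{MV}, and then resampling the noise in cubes, in the manner of Kesten. The simplification comes from three changes.
\begin{itemize}
\item In \cite[Section 3.2]{D} the cubes near a geodesic are counted, by means of two selection procedures and a tail estimate for chains of annuli. We make no such count and do not need geodesics to exist. The squared cost of resampling a cube is charged to the time needed to cross the annulus around it. One exponential moment (Lemma \ref{l:animal}) shows that this works for all paths at once, which gives the key inequality \eqref{e:self}.
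\item In \cite[Sections 4.1 and 5.1]{D} the variances for $f$ and $f_r$ are compared through a series of estimates based on the Cameron--Martin theorem. We show instead that the two passage times are close in $L^2$. This follows from the boundedness of the density of a single Gaussian variable (Lemma \ref{l:compare}).
\item Tail bounds for Gaussian suprema are replaced by an average over two-segment paths (Lemma \ref{l:morrey}). This also removes a loss of $\log\log|x|$ factors.
\end{itemize}
No result of \cite{D} or \cite{MV} is used in the proofs.
\medskip

\paragraph{\bf Open questions}
We do not know whether the logarithm in Corollary \ref{c:main} can be removed. We have also made no attempt to optimize the exponent $d+6$, which only matters for polynomially decaying kernels.

\section{Proof of main results}

\subsection{Proof of the constant lower bound}
The argument is that of \cite{K93,D}, with $f(0)$ as the conditioning variable.

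\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $\phi(y)=\EE[f(0)f(y)]/\EE[f(0)^2]$, which is non-negative because $q\geq0$. The field $h=f-f(0)\phi$ is independent of $f(0)$, and $m(s)=\EE\,T_{h+s\phi}(0,x)$ is non-decreasing in $s$. Put $s_\pm=-\ell\pm2$. Since $h(0)=0$ and $\phi(0)=1$, continuity gives $\delta\in(0,1)$ such that, with probability at least $1/2$,
\[
h+s_-\phi+\ell\leq0\quad\text{and}\quad h+s_+\phi+\ell\geq1\qquad\text{on }B_\delta.
\]
Every path from $0$ to $x$ has length at least $\delta$ inside $B_\delta$. Hence $m(s_+)-m(s_-)\geq\delta\psi(1)/2$, and
\[
\Var T_f(0,x)\geq\Var m(f(0))\geq\PP[f(0)\geq s_+]\,\PP[f(0)\leq s_-]\,\big(\delta\psi(1)/2\big)^2.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

\subsubsection{Auxiliary results}
We use one classical inequality and three lemmas. The lemmas are proved in Section \ref{s:aux}.

\begin{prop}[{Efron--Stein; see \cite[Lemma 3.2]{ADH}}]\label{p:ES}
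Let $Y$ be a square-integrable function of countably many independent random elements $\xi_z$. Let $Y^z$ be its value when $\xi_z$ alone is replaced by an independent copy. Then $\Var Y\leq\EE\sum_z(Y^z-Y)_+^2$.
\end{prop}

The first lemma is a form of Morrey's inequality.

\begin{lem}\label{l:morrey}
Let $w\geq0$ be continuous on a closed cube $Q$ of side $s$. Any two points of $Q$ are joined by a path $\gamma$ in $Q$ with $\int_\gamma w\leq4\sqrt d\,s\,[w]_Q$.
\end{lem}

Say that $z,z'\in\ZZ^d$ are neighbours if $0<|z-z'|\leq2$. An \emph{animal} is a finite subset of $\ZZ^d$ which contains $0$ and is connected for this relation. Put
\[
K=5^d,\qquad\theta=(2K^2)^{-K}.
\]

\begin{lem}\label{l:animal}
Let $(X_z)_{z\in\ZZ^d}$ be random variables with $\EE e^{X_z}\leq\theta$. Suppose that the variables indexed by any one coset of $5\ZZ^d$ are independent. Then
\[
U=\sup_{A\text{ animal}}\ \sum_{z\in A}X_z\qquad\text{satisfies}\qquad\EE U\leq0.
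\]
\end{lem}

This is a Peierls bound for greedy lattice animals \cite{CGGK}, related to \cite[Proposition 5.8]{K86}. Lattice animals have been used for variance bounds in FPP before, for instance in \cite{BK,DHS}.

Finally, call a measurable set $E$ of continuous functions \emph{increasing in $B_R$} if $h\in E$ and $h'\geq h$ on $B_R$ together imply $h'\in E$. The last lemma is a variant of \cite[Proposition 4.1]{MV}.

\begin{lem}\label{l:compare}
Under Assumption \ref{a:basic} there is $r_0\geq1$ such that, for all $R\geq r\geq r_0$, all $\delta>0$ and every $E$ increasing in $B_R$,
\[
\PP[\un_E(f)\neq\un_E(f_r)]\leq C\Big(\frac{R\,F(r/2)}{\delta}+R^{d/2}\delta\Big).
\]
\end{lem}

\subsubsection{Proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $N=|x|$ and $T=T_f(0,x)$. Let $r=\max(\lceil2\rho\rceil,r_1)$, where the integer constant $r_1\geq r_0$ is chosen in Step 3. We prove that $\Var T\leq CrN$, with constants $C$ that do not depend on $r_1$. Put
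\[
g=f_r,\qquad R=\lceil N^2\rceil,\qquad D=\{x\}\cup S_R,\qquad Y=T_g(0,D).
\]
We have $\psi(t+\ell)\leq C(1+|t|)$, and the fields $f$ and $g$ have variance at most $\int q^2$ at each point. Using the segment from $0$ to $x$ and Jensen's inequality, we obtain
\begin{equation}\label{e:four}
\EE T^4+\EE Y^4\leq CN^4.
\end{equation}
If $N\leq8r$, this already gives $\Var T\leq CrN$. So assume that $N>8r$. Since $F(r/2)\leq N^{-d-6}$, Lemma \ref{l:compare} with $\delta=N^{-d-2}$ shows that
\begin{equation}\label{e:close}
\PP[\un_E(f)\neq\un_E(g)]\leq CN^{-2}\qquad\text{for every $E$ increasing in }B_R.
\end{equation}

\medskip\noindent\emph{Step 1: $T$ is close to $Y$.}
If $T\neq T_f(0,D)$, then $T_f(S_1,S_R)<T$. By Condition \ref{c:ann} and \eqref{e:four},
\[
\PP[T\neq T_f(0,D)]\leq\PP[T_f(S_1,S_R)\leq aR]+\PP[T>aR]\leq CN^{-2}.
\]
For $t>0$, the set $\{h:T_h(0,D)^2>t\}$ is increasing in $B_R$, because a path may be stopped when it first reaches $D$. Let $\pi(t)$ be the probability that exactly one of $T^2$ and $Y^2$ exceeds $t$. The last display and \eqref{e:close} give $\pi(t)\leq CN^{-2}$, while \eqref{e:four} gives $\pi(t)\leq CN^4t^{-2}$. Using the first bound for $t\leq N^3$ and the second for $t>N^3$, we get
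\begin{equation}\label{e:L2}
\EE(T-Y)^2\leq\EE|T^2-Y^2|=\int_0^\infty\pi(t)\,dt\leq CN.
\end{equation}

\medskip\noindent\emph{Step 2: two bounds along an arbitrary path.}
For $z\in\ZZ^d$, let
\[
Q_z=2rz+B_{2r},\qquad Q_z^+=2rz+B_{4r},\qquad\xi_z=q_r\star(W|_{2rz+B_r}).
\]
The fields $\xi_z$ are independent, their sum is $g$, and $\xi_z$ vanishes outside the interior of $Q_z$. Let $(\xi'_z)$ be an independent copy of $(\xi_z)$, and put
\[
g^z=g-\xi_z+\xi_z',\qquad Y^z=T_{g^z}(0,D),\qquad M_z=\big[1+|g^z|\big]_{Q_z},\qquad\tau_z=T_g(Q_z,\partial Q_z^+).
\]

Let $\gamma$ be any path from $0$ to $D$, and let $A$ be the set of $z$ such that $\gamma$ meets $Q_z$. These cubes cover $\gamma$, so their union is connected, and $A$ is an animal.

If $z\notin A$, then $Y^z\leq T_{g^z}(\gamma)=T_g(\gamma)$. If $z\in A$, replace the part of $\gamma$ between its first and last visits to $Q_z$ by the path that Lemma \ref{l:morrey} provides for $w=1+|g^z|$. This shows that $Y^z\leq T_g(\gamma)+CrM_z$. Therefore
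\begin{equation}\label{e:detour}
\sum_{z\in\ZZ^d}\big(Y^z-T_g(\gamma)\big)_+^2\leq Cr^2\sum_{z\in A}M_z^2.
\end{equation}

The endpoints of $\gamma$ are more than $8r$ apart, so $\gamma$ is not contained in any $Q_z^+$. For $z\in A$, it thus has a subpath inside $Q_z^+$ which joins $Q_z$ and $\partial Q_z^+$, and this subpath costs at least $\tau_z$. No point lies in more than $K$ of the cubes $Q_z^+$, so
\begin{equation}\label{e:pay}
\sum_{z\in A}\tau_z\leq K\,T_g(\gamma).
\end{equation}

\medskip\noindent\emph{Step 3: charging $M_z^2$ to $\tau_z$.}
The field $g^z$ has the law of $g$. By Jensen's inequality,
\[
\EE M_z^p\leq\EE(1+|g(0)|)^p\leq(C\sqrt p)^p\qquad\text{for }p\geq2d.
\]
Expanding the exponential, we find $b>0$, independent of $r$, such that $\EE e^{2bM_z^2}\leq2$.

Next, a path from $B_{2r}$ to $S_{4r}$ contains a path from $y+S_1$ to $y+S_r$ for some $y\in\ZZ^d\cap B_{2r}$. Apply \eqref{e:close} to $E=\{h:T_h(B_{2r},S_{4r})>ar\}$, and then a union bound over $y$. By stationarity,
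\[
\PP[\tau_z\leq ar]\leq(4r+1)^d\,\PP[T_f(S_1,S_r)\leq ar]+CN^{-2}.
\]
Since $N>r\geq r_1$, Condition \ref{c:ann} lets us fix $r_1$ so that the right side is at most $\theta^2/4$. Define $\lambda>0$ by $e^{-2\lambda a}=\theta^2/4$, and set
\[
X_z=bM_z^2-\lambda\tau_z/r.
\]
By the Cauchy--Schwarz inequality,
\[
\big(\EE e^{X_z}\big)^2\leq2\,\EE e^{-2\lambda\tau_z/r}\leq2\big(\PP[\tau_z\leq ar]+e^{-2\lambda a}\big)\leq\theta^2.
\]
The time $\tau_z$ depends only on the restriction of $g$ to $Q_z^+$. Hence $X_z$ is a function of $\xi_z'$ and of the $\xi_y$ with $|y-z|\leq2$, and Lemma \ref{l:animal} applies. With $U$ as in that lemma, \eqref{e:pay} gives
\[
b\sum_{z\in A}M_z^2\leq U+\frac{\lambda K}r\,T_g(\gamma).
\]
Insert this into \eqref{e:detour}, and choose a sequence of paths along which $T_g(\gamma)$ decreases to $Y$. By monotone convergence,
\begin{equation}\label{e:self}
\sum_{z\in\ZZ^d}(Y^z-Y)_+^2\leq\frac{Cr^2}b\Big(U+\frac{\lambda K}r\,Y\Big).
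\end{equation}
As $\EE U\leq0$, Proposition \ref{p:ES} and \eqref{e:four} give $\Var Y\leq Cr\,\EE Y\leq CrN$. Together with \eqref{e:L2}, this yields
\[
\Var T\leq2\Var Y+2\,\EE(T-Y)^2\leq CrN.\qedhere
\]
\end{proof}

\begin{rem}
Up to the term $U$, inequality \eqref{e:self} is a self-bounding property of the kind used by Boucheron, Lugosi and Massart \cite{BLM}. It requires no independence between the cost $M_z$ of a detour and the event that a near-optimal path meets $Q_z$.
\end{rem}

\section{Proof of auxiliary results}\label{s:aux}

\subsection{Two-segment paths}

\begin{proof}[Proof of Lemma \ref{l:morrey}]
This is the usual proof of Morrey's inequality. Let $u,v\in Q$ and let $V$ be uniform in $Q$. For $0<t\leq1$, the point $u+t(V-u)$ is uniform in a subcube of $Q$ of volume $t^d\Vol Q$. By Jensen's inequality,
\[
\EE\,w\big(u+t(V-u)\big)\leq t^{-1/2}[w]_Q.
\]
The segment from $u$ to $V$ has length at most $\sqrt d\,s$. Integrating in $t$, we see that the integral of $w$ along it has mean at most $2\sqrt d\,s\,[w]_Q$. The same holds with $v$ in place of $u$. So the broken line $u,V,v$ has the required property for some value of $V$.
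\end{proof}

\subsection{Lattice animals}

\begin{proof}[Proof of Lemma \ref{l:animal}]
An animal $A$ with $n$ points is the range of a walk of $2(n-1)$ steps from $0$, obtained by going around a spanning tree. There are thus at most $K^{2n}$ such animals. As in \cite{J}, split $A$ according to the $K$ cosets of $5\ZZ^d$ and apply H\"older's inequality. Independence within each coset gives
\[
\EE\exp\Big(\frac1K\sum_{z\in A}X_z\Big)\leq\prod_{z\in A}\big(\EE e^{X_z}\big)^{1/K}\leq(2K^2)^{-n}.
\]
Summing over all animals, $\EE e^{U/K}\leq\sum_{n\geq1}2^{-n}=1$. The claim follows, since $U/K\leq e^{U/K}-1$.
\end{proof}

\subsection{Comparison with the truncated field}
As in \cite{MV}, we trap $f$ between two small shifts of $f_r$. We then absorb the shift into the total noise of a large cube, a variable which is also singled out in \cite[Proposition A.1]{DM}.

\begin{proof}[Proof of Lemma \ref{l:compare}]
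The Gaussian field $\zeta=f-f_r$ is centered and stationary, with kernel $q\,(1-\chi(\cdot/r))$. So $\zeta(0)$ and each $\partial_i\zeta(0)$ have standard deviation at most $CF(r/2)$. Lemma \ref{l:morrey} with $w=|\nabla\zeta|$ gives
\[
\sup_{B_R}|\zeta|\leq|\zeta(0)|+CR\,\big[|\nabla\zeta|\big]_{B_R}.
\]
By Jensen's inequality the right side has mean at most $CRF(r/2)$. Therefore
\begin{equation}\label{e:sup}
\PP\Big[\sup_{B_R}|\zeta|>\delta\Big]\leq CRF(r/2)/\delta.
\end{equation}

Since $q\in L^1$, we can choose $r_0$ so that $\int q_r\geq\frac12\int q>0$ for $r\geq r_0$. Consider the standard Gaussian variable $Z=(4R)^{-d/2}W(\un_{B_{2R}})$. For $y\in B_R$, the function $q_r(y-\cdot)$ is supported in $B_{2R}$. Hence
\[
\EE[f_r(y)Z]=(4R)^{-d/2}\int q_r=:\sigma\geq cR^{-d/2},
\]
and this does not depend on $y$. The restriction of $h=f_r-\sigma Z$ to $B_R$ is thus independent of $Z$. So is the threshold $s=\inf\{t\in\RR:h+t\in E\}\in[-\infty,\infty]$.

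Suppose that $\sup_{B_R}|\zeta|\leq\delta$ and that exactly one of $f,f_r$ belongs to $E$. Then $f_r+\delta\in E$ and $f_r-\delta\notin E$, which forces $|\sigma Z-s|\leq\delta$. The density of $Z$ is less than $1/2$, so this has probability at most $\delta/\sigma\leq CR^{d/2}\delta$. Adding \eqref{e:sup} completes the proof.
\end{proof}

\section{Appendix}

We collect the standard conventions used above.

\subsection{White noise}
The white noise is the centered Gaussian family $(W(k))_{k\in L^2(\RR^d)}$ with $\EE[W(k)W(k')]=\int kk'$. For a cube $Q$ we set
\[
(k\star W)(y)=W\big(k(y-\cdot)\big),\qquad\big(k\star(W|_Q)\big)(y)=W\big(k(y-\cdot)\un_Q\big).
\]
Cubes with disjoint interiors give independent fields. For $k=q$ or $k=q_r$, the derivatives of $k$ up to order two are in $L^2$. By Kolmogorov's criterion both fields then have continuous versions, and the first has a $\mathcal C^1$ version with $\partial_i(k\star W)=(\partial_ik)\star W$. We always work with these versions.

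\subsection{Measurability}
The cost $T_h(\gamma)$ is a Borel function of $h$ and of the vertices of $\gamma$. So $\{h:T_h(D,D')<t\}$ is a countable union of projections of Borel sets, and is universally measurable. Measurability is meant in this sense, and the probability space is complete. Inequality \eqref{e:self} is proved for each realization separately, so no measurable choice of paths is involved.

\begin{thebibliography}{99}

\bibitem{AB} S. Armstrong and A. Bou-Rabee, \emph{Fluctuation bounds for rotationally invariant first-passage percolation}, arXiv:2610.42124 (2026).

\bibitem{ADH} A. Auffinger, M. Damron and J. Hanson, \emph{50 years of first-passage percolation}, University Lecture Series 68, Amer. Math. Soc., 2017. Numbering as in arXiv:1511.03262.

\bibitem{BSS} R. Basu, V. Sidoravicius and A. Sly, \emph{Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier}, arXiv:2604.01214 (2026).

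\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, \emph{First passage percolation has sublinear distance variance}, Ann. Probab. \textbf{31} (2003), 1970--1978.

\bibitem{BK} J. van den Berg and D. Kiss, \emph{Sublinearity of the travel-time variance for dependent first-passage percolation}, Ann. Probab. \textbf{40} (2012), 743--764.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities using the entropy method}, Ann. Probab. \textbf{31} (2003), 1583--1614.

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, \emph{Greedy lattice animals I: upper bounds}, Ann. Appl. Probab. \textbf{3} (1993), 1151--1169.

\bibitem{DHS} M. Damron, J. Hanson and P. Sosoe, \emph{Sublinear variance in first-passage percolation for general distributions}, Probab. Theory Related Fields \textbf{163} (2015), 223--258.

\bibitem{D} V. Dewan, \emph{Variance bounds for Gaussian first passage percolation}, arXiv:2108.13916 (2021).

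\bibitem{DG} V. Dewan and D. Gayet, \emph{Random pseudometrics and applications}, arXiv:2004.05057 (2020).

\bibitem{DM} V. Dewan and S. Muirhead, \emph{Upper bounds on the one-arm exponent for dependent percolation models}, Probab. Theory Related Fields \textbf{185} (2023), 41--88. Numbering as quoted in \cite{D}.

\bibitem{HW} J. M. Hammersley and D. J. A. Welsh, \emph{First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory}, in Bernoulli 1713, Bayes 1763, Laplace 1813, Springer, 1965, 61--110.

\bibitem{J} S. Janson, \emph{Large deviations for sums of partly dependent random variables}, Random Structures Algorithms \textbf{24} (2004), 234--248.

\bibitem{K86} H. Kesten, \emph{Aspects of first passage percolation}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV, Lecture Notes in Math. 1180, Springer, 1986, 125--264.

\bibitem{K93} H. Kesten, \emph{On the speed of convergence in first-passage percolation}, Ann. Appl. Probab. \textbf{3} (1993), 296--338.

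\bibitem{MV} S. Muirhead and H. Vanneuville, \emph{The sharp phase transition for level set percolation of smooth planar Gaussian fields}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 1358--1390.

\end{thebibliography}
\end{document}
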